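\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cat}[1]{\mathcal{C}_{#1}}

\title{On common ancestors along an arbitrary graph in the CRT\\ and the subgraph densities of the Brownian co-graphon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapuy~\cite{chapuy} proved that $k$ independent pairs of uniform points in the Brownian CRT have asymptotically $\sqrt{k}\log k/\sqrt{2\pi}$ distinct last common ancestors. We remove the independence of the pairs. We let them be the edges of an arbitrary graph $G$, whose $n$ vertices are i.i.d.\ points of the CRT, and we study the number $S(G)$ of their last common ancestors.

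We prove that $\Var S(G)=O(n)$ for every graph, and we give a necessary and sufficient condition for the law of large numbers. We express $S(G)$ in terms of the degrees along the edges of $G$, with an error term of optimal order. In particular, Chapuy's asymptotic holds if and only if almost all edges have endpoints of degree $k^{o(1)}$.

The generating function $\E p^{S(G)}$ is the expected homomorphism density of $G$ in the Brownian co-graphon. We determine its logarithm up to a constant factor for every graph, and up to a factor $1+o(1)$ when the degrees are $o(\sqrt k)$. This gives the logarithmic asymptotics of the moments of every homomorphism density.
\end{abstract}

\section{Introduction and main results}

Let $\T$ be the Brownian Continuum Random Tree (CRT), coded by a normalized Brownian excursion and equipped with its root and its mass measure. Fix $p\in(0,1)$ and attach independent Bernoulli variables of parameter $p$ to the branch points of $\T$. The \emph{Brownian co-graphon} $\W^p$ is the random graphon whose value at $(x,y)$ is the variable attached to the last common ancestor $x\wedge y$. For $p=1/2$ it is the limit of uniform random cographs~\cite{bbfgmp}.

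Let $G=(V,E)$ be a finite simple graph, and let $(X_v)_{v\in V}$ be i.i.d.\ points drawn from the mass measure of $\T$. This paper is about the random variable
$$S(G):=\big|\{X_u\wedge X_v,\ uv\in E\}\big|.$$
If $t(G,\cdot)$ denotes the homomorphism density of $G$, and $mH$ the disjoint union of $m$ copies of a graph $H$, then
$$Z(G):=\E\, t(G,\W^p)=\E\, p^{S(G)},\qquad \E\, t(H,\W^p)^m=Z(mH).$$

Chapuy~\cite{chapuy} studied the case of a matching, $S_k:=S(kK_2)$, which governs the moments of the edge density. He found a recurrence for these moments and proved that
\begin{equation}\label{eq:chapuy}
\frac{S_k}{\sqrt k\log k}\longrightarrow\frac1{\sqrt{2\pi}}\ \text{ in }L^2,\qquad\qquad c\sqrt k\le-\log \E\,p^{S_k}\le C\sqrt k\log k .
\end{equation}
Haas and Miermont~\cite{HM} showed that the convergence is almost sure, and extended it to independent tuples of leaves in fragmentation trees. In both works the sampled groups of leaves are disjoint. Here we allow the pairs to overlap in any way.

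Isolated vertices do not affect $S(G)$, so in the statements we assume that there are none. We write $n=|V|$ and $k=e(G)=|E|\ge1$, so that $n\le2k$. We let $d_v$ be the degree of $v$, and $\Delta$ the maximum degree. An \emph{arc} is one of the $2k$ ordered pairs $(u,v)$ with $uv\in E$. Limits are taken along arbitrary sequences of graphs with $k\to\infty$.

\begin{theorem}\label{thm:lln}
There are absolute constants $c,C>0$ such that, for every graph $G$,
$$c\sqrt k\le \E S(G)\le \E S_k,\qquad\qquad \Var S(G)\le Cn .$$
One has $S(G)/\E S(G)\to1$ in probability if and only if $\E S(G)/\sqrt\Delta\to\infty$, and the convergence then holds in $L^2$. This is the case whenever $\Delta=o(k)$.
\end{theorem}

An exact formula for $\E S(G)$ is given in Proposition~\ref{prop:mean}. Our next result evaluates it from the degrees. Put $\omega=\log(2n^2/k)$, so that $1<\omega\le\log(8k)$, and $K=k/\omega$. Define
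$$N(t):=\big|\{\text{arcs }(u,v):\ d_u\le K/t,\ d_v\le t\}\big|,\qquad L(G):=\frac1{2\sqrt\pi}\int_0^\infty\sqrt{N(t)}\,\frac{dt}t .$$

\begin{theorem}\label{thm:degrees}
There is an absolute constant $C$ such that, for every graph $G$,
$$\|S(G)-L(G)\|_{L^2}\le C\sqrt{k\omega}.$$
No formula based on the pairs $(d_u,d_v)$ does better. For all integers $m,D\ge1$, there are two graphs with $k=8m4^mD^2$ edges and $\omega\asymp m$, having the same multiset of pairs $(d_u,d_v)$ over arcs, whose values of $\E S$ differ by at least $c\sqrt{k\omega}$.
\end{theorem}

\begin{corollary}\label{cor:examples}
\begin{itemize}
\item[(i)] If $G$ is $d$-regular and $d=o(n)$, then $S(G)/(\sqrt{nd}\log(n/d))\to1/(2\sqrt\pi)$ in $L^2$.
\item[(ii)] Assume that, for a uniform arc $(u,v)$, the pair $(\log d_u,\log d_v)/\log k$ converges in law to $(\alpha,\alpha')$. Then, in $L^2$,
$$\frac{S(G)}{\sqrt k\log k}\longrightarrow\frac1{\sqrt{2\pi}}\int_0^1\sqrt{\P(\alpha\le1-\theta,\ \alpha'\le\theta)}\;d\theta .$$
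\item[(iii)] One has $S(G)/(\sqrt k\log k)\to1/\sqrt{2\pi}$ in probability if and only if, for each $\epsilon>0$, only $o(k)$ edges meet a vertex of degree larger than $k^\epsilon$.
\end{itemize}
\end{corollary}

We now turn to $Z(G)$. List the degrees as $d_1\ge\dots\ge d_n$, let $h=\max\{i:d_i\ge i\}$, and put
$$\Psi(G):=\sum_{i=1}^h\log\frac{2d_i}h+\sqrt{(k-d_1-\dots-d_h)_+}\ .$$
For example $\Psi(kK_2)\asymp\sqrt k$, and $\Psi(K_{a,b})=a\log(2b/a)$ for $a\le b$.

\begin{theorem}\label{thm:order}
For $p\in(0,1)$ there are $c,C>0$ such that $c\,\Psi(G)\le-\log Z(G)\le C\,\Psi(G)$ for every graph $G$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For $p\in(0,1)$ there is $\lambda(p)\in(0,\infty)$ with the following property. If, for each $\epsilon>0$, only $o(k)$ edges of $G$ meet a vertex of degree larger than $\epsilon\sqrt k$, then
$$\log Z(G)\sim-\lambda(p)\sqrt k .$$
\end{theorem}

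\begin{corollary}\label{cor:moments}
For $p\in(0,1)$ and any fixed graph $H$ with at least one edge, when $m\to\infty$ and $\epsilon\to0$,
\begin{equation}\label{eq:moments}
\log\E\,t(H,\W^p)^m\sim-\lambda(p)\sqrt{e(H)m},\qquad \log\P\big(t(H,\W^p)\ge1-\epsilon\big)\sim-\frac{\lambda(p)^2e(H)}{4\epsilon}.
\end{equation}
Moreover, there are absolute constants $c,C>0$ such that for every graph $G$, with $\Psi=\Psi(G)$,
\begin{equation}\label{eq:dev}
\P(S(G)\le c\Psi)\le e^{-c\Psi},\qquad \P(S(G)\le C\Psi)\ge e^{-C\Psi}.
\end{equation}
\end{corollary}

\section{Comments, questions, and plan}

The convergence in~\eqref{eq:chapuy} is the case $d=1$ of Corollary~\ref{cor:examples}(i). For an increasing sequence of graphs built one edge at a time on the same points, the convergence in Corollary~\ref{cor:examples}(ii) is also almost sure, as it is for matchings in~\cite{HM}. Indeed, the variance bound gives deviation probabilities $O(\log^{-2}k)$, which are summable along geometric subsequences, and $S$ is monotone.

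The method of~\cite{HM} is to view the ancestors, given $\T$, as i.i.d.\ draws in an urn scheme. This structure is lost when pairs overlap, and the law of large numbers can then fail. For a star, $S(G)/\sqrt n$ has a Rayleigh limit, which also shows that the order $n$ of our variance bound is attained. We control the dependence with an injection on binary trees (Lemma~\ref{lemma:swap}).

For matchings, Theorem~\ref{thm:sharp} closes the logarithmic gap in~\eqref{eq:chapuy}, a question raised in~\cite{chapuy}, and~\eqref{eq:dev} shows that the lower deviation bound of that paper has the right order. The hypothesis of Theorem~\ref{thm:sharp} cannot be replaced by $\Delta=O(\sqrt k)$. A union of $\sqrt k/A$ stars with $A\sqrt k$ edges each has $\Psi=\sqrt k\log(2A^2)/A$, so by Theorem~\ref{thm:order} the conclusion fails for a large constant $A$.

We have no closed form for $\lambda(p)$, and we do not determine the lower order factors in~\eqref{eq:moments}. We also do not know whether $(S(G)-\E S(G))/\sqrt n$ has Gaussian tails uniformly in $G$.

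\bigskip

In Section~\ref{sec:skeletons} we extend the recurrence of~\cite{chapuy} to all graphs and deduce lower bounds on $Z(G)$ from it. In Section~\ref{sec:lower} we prove the matching upper bounds, which gives Theorems~\ref{thm:order} and~\ref{thm:sharp}. In Section~\ref{sec:convergence} we estimate the first two moments of $S(G)$. Section~\ref{sec:remaining} completes the proofs of Theorems~\ref{thm:lln} and~\ref{thm:degrees} and of the corollaries.

The positive constants $c,C$ may change from line to line. They depend only on $p$ in Sections~\ref{sec:skeletons} and~\ref{sec:lower}, and are absolute afterwards. We write $G[A]$ for the subgraph induced by $A$, and $V_x$ for the random subset of $V$ containing each vertex independently with probability $x$.

\section{Skeletons and lower bounds on $Z(G)$}\label{sec:skeletons}

The skeleton of the points $(X_v)_{v\in V}$ is uniform among the $(2n-3)!!$ rooted non-plane binary trees with leaf set $V$~\cite{aldous3}, where $(-1)!!=1$. The variable $S(G)$ depends only on this skeleton. We decompose it at its first branch point, as is done in~\cite{chapuy} following~\cite{janson}. That point is counted by $S(G)$ exactly when an edge of $G$ joins its two sides, so for $n\ge2$,
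\begin{equation}\label{eq:rec}
Z(G)=\sum_{\emptyset\ne A\subsetneq V}\pi_n(|A|)\;p^{\mathbf 1_{e(A,V\setminus A)>0}}\,Z(G[A])\,Z(G[V\setminus A]).
\end{equation}
Here, with $\Cat{j}$ the Catalan numbers,
$$\pi_n(a)=\frac{(2a-3)!!\,(2n-2a-3)!!}{2\,(2n-3)!!}=\frac{\Cat{a-1}\Cat{n-a-1}}{\Cat{n-1}}\binom na^{-1}.$$
Set $f(G):=-\log Z(G)$. This function vanishes on edgeless graphs and is nondecreasing under the addition of edges.

\begin{lemma}\label{lemma:moves}
For every graph $G$, every vertex $v$ and every $x\in(0,1)$,
\begin{align}
f(G)&\le f(G-v)+C\log(1+e(G)),\label{eq:delete}\\
f(G)&\le \E f(G[V_x])+\E f(G[V_{1-x}])+C\log(1+e(G)).\label{eq:split}
\end{align}
\end{lemma}
\begin{proof}
We may discard isolated vertices and assume that $2\le n\le2e(G)$. The partition $\{v\},V\setminus\{v\}$ contributes $pZ(G-v)/(2n-3)$ to~\eqref{eq:rec}, which gives~\eqref{eq:delete}.

Since $\Cat{j-1}\asymp4^jj^{-3/2}$, we have $\pi_n(a)\ge cn^{-3/2}\binom na^{-1}\ge cn^{-3/2}x^a(1-x)^{n-a}$. Therefore
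$$\E\big[Z(G[V_x])\,Z(G[V\setminus V_x])\big]\le(1+Cn^{3/2})Z(G),$$
where the term $1$ accounts for $V_x\in\{\emptyset,V\}$. Jensen's inequality gives~\eqref{eq:split}.
\end{proof}

Let $v_1,\dots,v_n$ be the vertices in order of nonincreasing degree. Let $G^*=G-\{v_1,\dots,v_h\}$, $k^*=e(G^*)$, and $\Psi_1=\sum_{i\le h}\log(2d_i/h)$. Since $\Psi_1\ge h\log2$ and $0\le k^*-(k-d_1-\dots-d_h)_+\le h^2$, we have
\begin{equation}\label{eq:psi}
\Psi(G)\asymp\Psi_1+\sqrt{k^*}.
\end{equation}

\begin{proposition}\label{prop:upper}
For every graph, $f(G)\le C\sqrt k$ and $f(G)\le C\Psi(G)$.
\end{proposition}
\begin{proof}
For $j\ge0$, let $G_j$ be obtained from $G$ by deleting the edges that meet $\{v_i,\ i<2^j\}$. Put $k_j=e(G_j)$ and $F_j=\E f(G_j[V_{2^{-j}}])$. Then $F_0=f(G)$, and $F_j=0$ for large $j$.

Fix $j$ and write $x=2^{-j}$ and $H=G_j[V_x]$. Let $J$ be the number of vertices $v_i\in V_x$ with $2^j\le i<2^{j+1}$. We delete these vertices from $H$ using~\eqref{eq:delete}, then apply~\eqref{eq:split} with parameter $1/2$. This gives
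$$F_j\le2F_{j+1}+C\,\E\big[(1+J)\log(1+e(H))\big].$$
We have $\E e(H)=k_jx^2$, and $\E[e(H)\mid v_i\in V_x]\le k_jx^2+x\deg_{G_j}(v_i)$. There are at most $1/x$ relevant indices $i$, and their degrees in $G_j$ add up to at most $2k_j$. By concavity,
$$\E[J\log(1+e(H))]\le x\sum_i\log\big(1+k_jx^2+x\deg_{G_j}(v_i)\big)\le\log(1+3k_jx^2).$$
Iterating, we obtain
\begin{equation}\label{eq:dyadic}
f(G)\le C\sum_{j\ge0}2^j\log(1+k_j4^{-j}).
\end{equation}
As $\sum_j2^j\log(1+y4^{-j})\le C\sqrt y$ for all $y\ge0$, the first bound follows.

For the second one, note that $k_j\le k^*$ if $2^j>h$. If $2^j\le h$, then $k_j\le k^*+hd_{2^j}$ and $hd_{2^j}\ge4^j$, so
$$\log(1+k_j4^{-j})\le\log(1+k^*4^{-j})+\log(2d_{2^j}/h)+2\log(h2^{-j}).$$
Since the degrees are nonincreasing, the sum in~\eqref{eq:dyadic} is at most $C\sqrt{k^*}+2\Psi_1+Ch$. We conclude by~\eqref{eq:psi}.
\end{proof}

For Theorem~\ref{thm:sharp} we will need the following approximate subadditivity.

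\begin{lemma}\label{lemma:subadd}
For every integer $M\ge1$, one has $f(G)\le M\,\E f(G[V_{1/M}])+CM\log(2+k/M^2)$.
\end{lemma}
\begin{proof}
Put $F(m)=\E f(G[V_{m/M}])$ and $\eta=\log(2+k/M^2)$. For $2\le m\le M$, by~\eqref{eq:split} and concavity,
$$F(m)-F(\lfloor m/2\rfloor)-F(\lceil m/2\rceil)\le C\log(1+km^2/M^2)\le C'\eta\sqrt m .$$
Since $\sqrt{\lfloor m/2\rfloor}+\sqrt{\lceil m/2\rceil}\ge\frac43\sqrt m$, induction gives $F(m)\le mF(1)+3C'\eta(m-\sqrt m)$. Take $m=M$.
\end{proof}

We end this section with the star $K_{1,D}$, for which $S$ is the depth of the centre in the skeleton. A skeleton in which this depth is $j$ is a sequence of $j$ binary trees with $D$ labelled leaves in total. By Lagrange inversion there are $j2^{j-D}(2D-j-1)!/(D-j)!$ such sequences. Hence, for $1\le j\le D$,
$$\P(S(K_{1,D})=j)=\frac j{2D-j}\prod_{i=0}^{j-1}\frac{2D-2i}{2D-i}\le\frac jD .$$
It follows that
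\begin{equation}\label{eq:star}
Z(K_{1,D})\le\frac C{1+D},\qquad \P\big(S(K_{1,D})>y\sqrt D\big)\underset{D\to\infty}{\longrightarrow}e^{-y^2/4}\quad(y\ge0).
\end{equation}

\section{Lower deviations of $S(G)$ via negative association}\label{sec:lower}

We use three classical facts.

\smallskip
\noindent\textbf{(A) Self-similarity.} Cut $\T$ at the $a-1$ last common ancestors of $a$ i.i.d.\ uniform points. This leaves $2a-1$ pieces, one for each edge of the planted skeleton of these points. Their masses are $\mathrm{Dirichlet}(\frac12,\dots,\frac12)$. Given the masses, the pieces are independent rescaled CRTs. Each is rooted at the lower end of its edge, and the upper end is a uniform leaf of it. This is proved in~\cite{aldous94} for $a=2$, and the general case follows by iteration.

\smallskip
\noindent\textbf{(B) Negative association}~\cite{DR}. Place each element of $V$, independently, in at most one of $M$ boxes, and let $A_i$ be the content of box $i$. If the functions $g_i\ge0$ are nonincreasing for inclusion, then $\E\prod_ig_i(A_i)\le\prod_i\E g_i(A_i)$.

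\smallskip
\noindent\textbf{(C) Poisson approximation}~\cite[Theorem 1]{AGG}. Let $(I_i)$ be finitely many indicators, and for each $i$ let $B_i\ni i$ be a set of indices such that $I_i$ is independent of $(I_j)_{j\notin B_i}$. The total variation distance between $\sum_iI_i$ and a Poisson variable with the same mean is at most
$\sum_i\sum_{j\in B_i}\E I_i\,\E I_j+\sum_i\sum_{j\in B_i\setminus\{i\}}\E I_iI_j$.

\subsection{Proof of Theorem~\ref{thm:order}}

We treat small and large degrees separately. The first lemma rests on the observation of~\cite{chapuy} that disjoint intervals of the excursion produce distinct ancestors.

\begin{lemma}\label{lemma:small}
If $\Delta\le\sqrt k$, then $f(G)\ge c\sqrt k$.
\end{lemma}
\begin{proof}
Realize the $X_v$ as projections of i.i.d.\ uniform points of $[0,1]$, and divide $[0,1]$ into $M=\lceil\sqrt k\rceil$ equal intervals. Local minima of the excursion are a.s.\ distinct, so $S(G)$ is at least the number of intervals that contain both endpoints of some edge. The number $Y$ of edges inside a given interval satisfies
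$$\E Y=\frac k{M^2}\ge\frac14,\qquad \E Y^2\le\frac k{M^2}+\frac{2k\Delta}{M^3}+\frac{k^2}{M^4}\le4 .$$
Hence $\P(Y>0)\ge1/64$, and (B) gives $Z(G)\le(1-(1-p)/64)^M$.
\end{proof}

\begin{lemma}\label{lemma:large}
For every graph, $f(G)\ge c\Psi_1$.
\end{lemma}
\begin{proof}
Let $a=\lceil h/2\rceil$ and apply (A) to $X_{v_1},\dots,X_{v_a}$. For $i\le a$, let $m_i$ be the mass of the piece containing $X_{v_i}$. The vertex $v_i$ has $D_i\ge d_i-a+1\ge d_i/2$ neighbours outside $\{v_1,\dots,v_a\}$. Let $Y_i$ be the number of them that fall in this piece. Given the masses, $Y_i$ is binomial with parameters $(D_i,m_i)$.

Counting only the ancestors created by these neighbours, we get $Z(G)\le\E\prod_{i\le a}\gamma(Y_i)$, where $\gamma(D)=Z(K_{1,D})$ is nonincreasing. By (B), applied given the masses, this is at most $\E\prod_ig_i(m_i)$, where $g_i(m_i)=\E[\gamma(Y_i)\mid m_i]$ is nonincreasing.

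The Dirichlet coordinates other than $m_1$ are $1-m_1$ times a vector independent of $m_1$. Thus $\E[\prod_{i\ge2}g_i(m_i)\mid m_1]$ is nondecreasing in $m_1$, and it is negatively correlated with $g_1(m_1)$. Repeating this for each index gives
\begin{equation}\label{eq:prod}
Z(G)\le\prod_{i\le a}\E\gamma(Y_i).
\end{equation}

Fix $i$ and put $r=d_i/h\ge1$, so that $D_i/a\ge r/2$. The variable $m_i$ is $\mathrm{Beta}(\frac12,a-1)$, or equal to $1$ if $a=1$. In both cases $\P(m_i\le\epsilon/a)\le2\sqrt\epsilon$ for $0<\epsilon<1$. Taking $\epsilon=1/16$ shows that $\P(Y_i\ge1)\ge\frac12(1-e^{-1/32})$, so $\E\gamma(Y_i)\le1-c$. On the other hand, by~\eqref{eq:star} and $\E[(1+Y_i)^{-1}\mid m_i]\le(D_im_i)^{-1}$,
$$\E\gamma(Y_i)\le2\sqrt\epsilon+\frac C{r\epsilon},$$
which is $O(r^{-1/3})$ for $\epsilon=r^{-2/3}/2$. The two bounds together give $-\log\E\gamma(Y_i)\ge c\log(2r)$. We conclude by~\eqref{eq:prod}, since the first $a$ terms of $\Psi_1$ make up at least half of it.
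\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The graph $G^*$ has maximum degree at most $d_{h+1}\le h$. If $k^*\ge h^2$, Lemma~\ref{lemma:small} gives $f(G)\ge f(G^*)\ge c\sqrt{k^*}$. Otherwise $\sqrt{k^*}\le h\le\Psi_1/\log2$. In both cases Lemma~\ref{lemma:large} and~\eqref{eq:psi} give $f(G)\ge c\Psi(G)$. The other inequality is Proposition~\ref{prop:upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Define $\lambda=\lambda(p):=\liminf_{j\to\infty}f(jK_2)/\sqrt j$, which is positive and finite by Theorem~\ref{thm:order}. Consider a sequence of graphs satisfying the hypothesis of Theorem~\ref{thm:sharp}. For $0\le s\le\sqrt k$ write $G^{(s)}=G[V_{s/\sqrt k}]$. This is the sampling used in the limit theory of sparse graphs of~\cite{BCCV}. Let $\Pi_s$ be a Poisson variable of mean $s^2$.

\smallskip
\noindent\textbf{(i) Samples are Poisson matchings.}
There is a sequence $\epsilon\to0$ such that the set $E'$ of edges whose endpoints both have degree at most $\epsilon\sqrt k$ has size $k-o(k)$. Fix $s$. The expected number of edges of $G^{(s)}$ outside $E'$ is $o(1)$. The expected number of pairs of adjacent edges of $E'$ in $G^{(s)}$ is $O(\epsilon s^3)$. Applying (C) to the edges of $E'$, we see that $G^{(s)}$, without its isolated vertices, converges in law to the matching $\Pi_sK_2$. By Proposition~\ref{prop:upper}, $\E f(G^{(s)})^2\le Cs^2$. Hence
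\begin{equation}\label{eq:sampling}
\E f(G^{(s)})\to\E f(\Pi_sK_2),\qquad \E Z(G^{(s)})\to\E Z(\Pi_sK_2).
\end{equation}
The second convergence is locally uniform in $s$, because the functions are monotone and the limit is continuous.

\smallskip
\noindent\textbf{(ii) Upper bound on $f$.}
Lemma~\ref{lemma:subadd} with $M=\lceil\sqrt k/s\rceil$ and~\eqref{eq:sampling} give, for every $s>0$,
$$\limsup\frac{f(G)}{\sqrt k}\le\frac{\E f(\Pi_sK_2)+C\log(2+s^2)}s .$$
Take $s^2=j-j^{2/3}$, with $j\to\infty$ along a sequence realizing $\lambda$. By Proposition~\ref{prop:upper} and the Cauchy--Schwarz inequality,
$$\E f(\Pi_sK_2)\le f(jK_2)+Cs\,\P(\Pi_s>j)^{1/2}=(\lambda+o(1))s.$$
Thus $\limsup f(G)/\sqrt k\le\lambda$. In particular $f(jK_2)\sim\lambda\sqrt j$.

\smallskip
\noindent\textbf{(iii) Lower bound on $f$.}
Fix $0<\lambda'<\lambda$, and consider the continuous function $r(s)=e^{\lambda's}\,\E Z(G^{(s)})$ on $[0,\sqrt k]$. Apply (A) to two additional uniform points, and let $m_1,m_2,m_3$ be the three masses. We keep only the edges whose endpoints fall in the same piece, and use (B) given the masses. Since $m_1+m_2+m_3=1$, we obtain
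\begin{equation}\label{eq:three}
r(s)\le\E\,[r(sm_1)\,r(sm_2)\,r(sm_3)].
\end{equation}

For $0<\delta<1$, the probability $\P(\Pi_s<(1-\delta)s^2)$ decays exponentially in $s^2$. As $f(jK_2)\sim\lambda\sqrt j$, there is therefore $s_1>0$ such that $e^{\lambda's}\E Z(\Pi_sK_2)\le1/4$ for all $s\ge s_1$. Let $B=e^{\lambda's_1}$, which bounds $r$ on $[0,s_1]$. Choose $s_2>s_1$ such that $B^3\,\P(\min_im_i<s_1/s_2)\le1/8$.

By (i), for large $k$ we have $r<1/2$ on $[s_1,s_2]$. Suppose that $r$ takes the value $1/2$ in $(s_2,\sqrt k]$, and let $s$ be the first such point. The product in~\eqref{eq:three} is at most $1/8$ when $\min_im_i\ge s_1/s_2$, and at most $B^3$ in any case. Hence $r(s)\le1/4$, a contradiction. So $r(\sqrt k)<1/2$, which gives $f(G)\ge\lambda'\sqrt k$. Letting $\lambda'\to\lambda$ proves Theorem~\ref{thm:sharp}.\qed

\section{Convergence of $S(G)/\E S(G)$}\label{sec:convergence}

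For a branch point $b$ of $\T$, let $x_b,y_b$ be the masses of its left and right subtrees. Two uniform points have $b$ as their last common ancestor with probability $2x_by_b$. By (A) with $a=2$, for $g\ge0$,
\begin{equation}\label{eq:rho}
\E\sum_bg(x_b,y_b)=\iint_{x+y<1}g(x,y)\rho(x,y)\,dx\,dy,\qquad\rho(x,y)=\frac{(xy)^{-3/2}}{4\pi\sqrt{1-x-y}} .
\end{equation}
Colour the vertices of $G$ independently, red with probability $x$ and blue with probability $y$, leaving the others uncoloured. Call an arc $(u,v)$ \emph{active} if $u$ is red and $v$ is blue, and let $\Phi(x,y)$ be the probability that some arc is active. Then
\begin{equation}\label{eq:cond}
\E[S(G)\mid\T]=\sum_b\Phi(x_b,y_b),\qquad \E S(G)=\iint\Phi\rho .
\end{equation}
The function $\Phi$ is symmetric and nondecreasing in each variable. We will often use that
\begin{equation}\label{eq:crude}
\Phi(x,y)\le\min(1,\,2kxy,\,nx,\,ny),\qquad\int_0^\infty y^{-3/2}\min(1,Ay)\,dy=4\sqrt A .
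\end{equation}

\subsection{First moment}

\begin{proposition}\label{prop:mean}
Let $R_x$ be the number of vertices outside $V_x$ that have a neighbour in $V_x$. With $1/\Gamma(0)=0$, one has
\begin{equation}\label{eq:exact}
\E S(G)=\frac1{2\sqrt\pi}\int_0^1\E\left[\frac{\Gamma(R_x+\frac12)}{\Gamma(R_x)}\right]\frac{dx}{x^{3/2}(1-x)} .
\end{equation}
Moreover, $c\max\big(\sqrt k,\ \sqrt n\log\frac n{2\Delta}\big)\le\E S(G)\le\E S_k$.
\end{proposition}
\begin{proof}
Conditioning on the red set gives $\Phi(x,(1-x)w)=\E[1-(1-w)^{R_x}]$. Formula~\eqref{eq:exact} follows from~\eqref{eq:cond} and the Beta integral
$$\int_0^1w^{-3/2}(1-w)^{-1/2}\big(1-(1-w)^R\big)\,dw=2\sqrt\pi\,\frac{\Gamma(R+\frac12)}{\Gamma(R)}.$$
In particular $\E S(G)\ge c\int_0^{1/2}x^{-3/2}\,\E\sqrt{R_x}\,dx$.

Let $n_j$ be the number of vertices with degree in $[2^j,2^{j+1})$. For $2^{-j-2}\le x\le2^{-j-1}$, each of them is counted by $R_x$ with probability at least $c$, so $\E\sqrt{R_x}\ge c\sqrt{n_j}$. Therefore $\E S(G)\ge c\sum_j\sqrt{2^jn_j}\ge c\sqrt k$.

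Next, a minimal set of edges covering $V$ is a union of disjoint stars, with at least $n/2$ edges. Choose a centre in each star, and let $Y\le R_x$ count the other vertices that are outside $V_x$ while their centre is inside. The stars contribute independently and at most $\Delta$ each, so $\Var Y\le\Delta\,\E Y$. For $\Delta/n\le x\le1/2$ we have $\E Y\ge nx/4\ge\Delta/4$, hence $\E Y^2\le5(\E Y)^2$. The Paley--Zygmund inequality gives $\E\sqrt Y\ge c\sqrt{nx}$, and the second lower bound follows by integration.

The upper bound is a weighted form of the Sidorenko inequality for the Widom--Rowlinson model (see~\cite{CL}), which we prove directly. Put $s=x+y$ and $w=x/s$, and let $V_s$ be the set of coloured vertices. No arc is active exactly when all components of $G[V_s]$ are monochromatic. A component with $r$ vertices has at least $r-1$ edges, and is monochromatic with probability $w^r+(1-w)^r\ge(1-2w(1-w))^{r-1}$, by Jensen's inequality. Harris's inequality then gives
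$$1-\Phi(x,y)\ge\E\,(1-2w(1-w))^{e(G[V_s])}\ge(1-2xy)^k.$$
The right-hand side is the value of $1-\Phi$ for $kK_2$, and we conclude by~\eqref{eq:cond}.
\end{proof}

\begin{proposition}\label{prop:degrees}
For every graph, $|\E S(G)-L(G)|\le C\sqrt{k\omega}$.
\end{proposition}
\begin{proof}
Let $\Phi_0(x,y)=1-\exp(-xyN(1/x))$. Since $\int_0^\infty y^{-3/2}(1-e^{-Ay})\,dy=2\sqrt{\pi A}$,
\begin{equation}\label{eq:L}
L(G)=\frac1{4\pi}\iint_{(0,\infty)^2}(xy)^{-3/2}\,\Phi_0(x,y)\,dx\,dy .
\end{equation}
We compare this integral with~\eqref{eq:cond}. Put $x_0=n/(8k)\le1/4$ and $\mathcal R=(0,x_0]^2$.

\smallskip
\noindent\textbf{(i) Reduction to $\mathcal R$.}
By symmetry and~\eqref{eq:crude}, the complement of $\mathcal R$ contributes to $\iint\Phi\rho$ at most
$$C\sqrt n\int_{x_0}^1s^{-3/2}(1-s)^{-1/2}ds\le C\sqrt k,$$
where we took $y\le x$ and $s=x+y$. On $\mathcal R$ we have $(1-x-y)^{-1/2}=1+O(x+y)$. Dropping this factor costs at most $C\iint_{\mathcal R}x(xy)^{-3/2}\min(1,2kxy)\le C\sqrt k$.

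Since $N(t)\le\min(nt,nK/t)$, we have $\Phi_0\le\min(1,ny,nKx^2y)$. So the region $x>x_0$ contributes $O(\sqrt{n/x_0})=O(\sqrt k)$ to~\eqref{eq:L}. Integrating first in $x$, we see that the region $y>x_0$ contributes at most $C(nK)^{1/4}\int_{x_0}^\infty y^{-5/4}dy=O(\sqrt k)$.

It remains to bound $\iint_{\mathcal R}(xy)^{-3/2}|\Phi-\Phi_0|$. We use the variables $x$ and $z=xy$, in which the measure is $z^{-3/2}dz\,dx/x$.

\smallskip
\noindent\textbf{(ii) Contribution of $z>1/K$.}
Here $1/(Kx_0)<x\le x_0$. Bounding $|\Phi-\Phi_0|$ by $1$ gives at most $2\sqrt K\,(\log(Kx_0^2))_+\le2\sqrt K\omega=2\sqrt{k\omega}$.

\smallskip
\noindent\textbf{(iii) Contribution of $z\le1/K$.}
Call an arc $(u,v)$ \emph{good} if $d_u/K\le x\le1/d_v$. There are $N(1/x)$ good arcs, each active with probability $z$. We apply (C) to them. The arc $(u,v)$ shares a vertex with at most $2(d_u+d_v)$ arcs. Two distinct arcs sharing a vertex can both be active only if they have the same tail or the same head. So the probability that some good arc is active differs from $\Phi_0$ by at most
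$$\sum_{(u,v)\text{ good}}\big(2(d_u+d_v)z^2+z(d_uy+d_vx)\big)\le3z\sum_{(u,v)\text{ good}}\Big(\frac{d_u}{Kx}+d_vx\Big),$$
where we used $z\le\min(x,y)$ and $y\le1/(Kx)$.

For the other arcs, note that a vertex $v$ is the head of an active arc with probability at most $y$. A vertex $u$ is the tail of one with probability at most $\min(x,d_uz)$. Sharing these bounds equally among the arcs concerned, we get
$$|\Phi-\Phi_0|\le\sum_{(u,v)}\left(\frac{3zd_u}{Kx}\mathbf 1_{x\ge\frac{d_u}K}+3zd_vx\,\mathbf 1_{x\le\frac1{d_v}}+\frac z{xd_v}\mathbf 1_{x>\frac1{d_v}}+\min\Big(\frac x{d_u},z\Big)\mathbf 1_{x<\frac{d_u}K}\right).$$
Integrate against $z^{-3/2}dz\,dx/x$ over $z\le1/K$ and $x>0$. The four terms give at most $6$, $6$, $2$ and $8$ times $K^{-1/2}$. The total is $O(k/\sqrt K)=O(\sqrt{k\omega})$.
\end{proof}

\subsection{Second moment}

\begin{proposition}\label{prop:var}
For every graph, $\Var S(G)\le Cn$.
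\end{proposition}

We bound separately the two terms of $\Var S(G)=\E\Var(S(G)\mid\T)+\Var\E[S(G)\mid\T]$.

\bigskip
\noindent\textbf{$\bullet$ Contribution of the points.}
Let $D_v=S(G)-S(G-v)$. Since $S(G-v)$ does not depend on $X_v$, the Efron--Stein inequality~\cite[Theorem 3.1]{BLM}, applied given $\T$, yields $\E\Var(S(G)\mid\T)\le\sum_v\E D_v^2$.

\begin{lemma}\label{lemma:swap}
For every graph, $\sum_v\E D_v^2\le4n$.
\end{lemma}
\begin{proof}
Let $T$ be a binary tree with leaf set $V$. Call an internal vertex $b$ of $T$ \emph{$v$-private} if some edge of $G$ joins its two subtrees, and all such edges contain $v$. Then $D_v$ is the number of $v$-private vertices of the skeleton, and they are all ancestors of $v$.

Consider the quadruples $(T,v,b,w)$ in which $b$ is $v$-private and $w\ne b$ lies on the path from $b$ to $v$, possibly with $w=v$. For given $T$ and $v$ there are at least $1+2+\dots+D_v\ge D_v^2/2$ of them. Given such a quadruple, let $A$ be the subtree of $b$ that does not contain $v$, and let $T_w$ be the subtree rooted at $w$. Exchange $A$ and $T_w$, and mark the root of $A$ in the resulting tree $T'$.

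We claim that this map is injective. The exchange does not modify the set of leaves descending from $b$. Among those leaves, $v$ is the only one outside $A$ that has a $G$-neighbour in $A$. In $T'$, the subtree $A$ and the leaf $v$ are on different sides of $b$. Hence $b$ is the nearest ancestor of the mark from which descends a leaf outside $A$ with a neighbour in $A$. This leaf is $v$, and $w$ is the child of $b$ on the side of $v$. Exchanging again recovers $T$.

A tree has $2n-1$ vertices, so there are at most $(2n-1)\cdot(2n-3)!!$ quadruples. The lemma follows since the skeleton is uniform.
\end{proof}

\noindent\textbf{$\bullet$ Contribution of the tree.}
By~\cite[Section 4]{bertoin}, the masses of the subtrees of $\T$ above height $t$ form a binary self-similar fragmentation of index $-1/2$, without erosion. After multiplying the metric by a suitable constant, a fragment of mass $s$ splits into $(x,s-x)$ at rate
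$$\nu_s(dx)=\frac1{4\pi}\Big(\frac s{x(s-x)}\Big)^{3/2}dx,\qquad0<x<s.$$
Let $\ell$ be the length measure of $\T$ for this metric, and let $m_z$ be the mass of the subtree above a point $z$. Comparing these rates with~\eqref{eq:rho}, the compensation formula gives
\begin{equation}\label{eq:occ}
\E\int_\T g(m_z)\,\ell(dz)=\int_0^1g(s)\,s^{-3/2}(1-s)^{-1/2}ds .
\end{equation}

As in~\cite{HM}, we replace the sum $F=\sum_b\Phi(x_b,y_b)$ by its compensator,
$$\tilde F=\int_\T\beta(m_z)\,\ell(dz),\qquad\beta(s)=\int_0^s\Phi(x,s-x)\,\nu_s(dx).$$
The difference is the terminal value of a martingale with jumps $\Phi(x_b,y_b)\le1$. Therefore
\begin{equation}\label{eq:mart}
\E(F-\tilde F)^2=\E\sum_b\Phi(x_b,y_b)^2\le\E S(G)\le n .
\end{equation}
The next two lemmas control $\tilde F$ without any information on the structure of $G$.

\begin{lemma}\label{lemma:beta}
The function $\beta$ is continuous and nondecreasing, with $\beta(0+)=0$ and $\beta(1)\le C\sqrt n$.
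\end{lemma}
\begin{proof}
All claims except monotonicity follow from~\eqref{eq:crude} and dominated convergence. By symmetry,
$$\beta(s)=\frac1{2\pi\sqrt s}\int_0^{1/2}\frac{\Phi(s(1-w),sw)}{(w(1-w))^{3/2}}\,dw=\frac1\pi\int_0^\infty\Phi(s(1-w),sw)\,d\theta,\qquad\theta=\frac{1-2w}{\sqrt{sw(1-w)}} .$$
For fixed $\theta$, the value of $w$ decreases when $s$ increases. Hence both arguments of $\Phi$,
$$s(1-w)=\frac{(1-2w)^2}{\theta^2w},\qquad sw=\frac{(1-2w)^2}{\theta^2(1-w)},$$
increase with $s$. Since $\Phi$ is nondecreasing, so is $\beta$.
\end{proof}

\begin{lemma}\label{lemma:length}
Let $\ell_a=\ell(\{z:m_z\ge a\})$. Then $\Var\ell_a\le C$ for all $a\in(0,1]$.
\end{lemma}
\begin{proof}
Since $0\le\ell_a\le\ell_{1/4}$ for $a\ge1/4$, we may assume that $a\le1/4$. By~\eqref{eq:occ} and scaling, the mean of $\ell_a$ in a CRT of mass $s$ is $\mu(s)=2\sqrt{s(s-a)_+/a}$. Given two points of $\T$, either one is an ancestor of the other, or they lie in the two subtrees of a branch point. The branching property thus gives
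$$\E\ell_a^2=2\int_0^1\mu(s)\,s^{-3/2}(1-s)^{-1/2}ds+2\iint\mu(x)\mu(y)\rho(x,y)\,dx\,dy .$$
For $m\ge a$ we have
$$I(m):=\int_a^m\frac{\sqrt{x-a}}{x\sqrt{m-x}}\,dx=\int_a^m\frac{1-a/x}{\sqrt{(x-a)(m-x)}}\,dx=\pi\big(1-\sqrt{a/m}\big).$$
The first term of $\E\ell_a^2$ is $4I(1)/\sqrt a=4\pi/\sqrt a+O(1)$. The second one is
$$\frac2a\int_a^{1-a}\frac{\sqrt{y-a}}y\Big(1-\sqrt{\frac a{1-y}}\Big)dy=\frac2a\Big(\int_a^1\frac{\sqrt{y-a}}y\,dy-\sqrt a\,I(1)+O(a)\Big).$$
The last integral equals $2\sqrt{1-a}-2\sqrt a\arccos\sqrt a=2-\pi\sqrt a+O(a)$, so the second term is $4/a-4\pi/\sqrt a+O(1)$. Altogether $\E\ell_a^2=4/a+O(1)$, while $(\E\ell_a)^2=4/a-4$.
\end{proof}

By Lemma~\ref{lemma:beta}, $\tilde F=\int_0^1\ell_a\,d\beta(a)$, where $d\beta$ is a positive measure of mass $O(\sqrt n)$. Minkowski's inequality and Lemma~\ref{lemma:length} give $\Var\tilde F\le Cn$. By~\eqref{eq:mart} we get $\Var F\le Cn$. Together with~\eqref{eq:cond} and Lemma~\ref{lemma:swap}, this proves Proposition~\ref{prop:var}.

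\section{Remaining proofs}\label{sec:remaining}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
The inequalities are in Propositions~\ref{prop:mean} and~\ref{prop:var}. The bound $\E S(G)\ge c\sqrt k$ also gives the last sentence of the theorem.

Assume that $\E S(G)/\sqrt\Delta\to\infty$. Then $\E S(G)/\sqrt n\to\infty$. This is clear along subsequences where $n/\Delta$ is bounded, and it follows from Proposition~\ref{prop:mean} along those where $n/\Delta\to\infty$. The variance bound then gives the convergence in $L^2$.

Conversely, assume that $\E S(G)\le A\sqrt\Delta$ along a subsequence. Then $\Delta\to\infty$ along it, because $\E S(G)\ge c\sqrt k$. Since $G$ contains $K_{1,\Delta}$, \eqref{eq:star} gives $\liminf\P(S(G)>2\E S(G))\ge e^{-A^2}$ along this subsequence. So the convergence in probability fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
The estimate follows from Propositions~\ref{prop:degrees} and~\ref{prop:var}, since $n\le2k\omega$. We now construct the two graphs.

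For $1\le j\le m$, put $a_j=2^{m-j}D$ and $a'_j=2^{m+j}D$. To \emph{blow up} an even cycle, replace its vertices alternately by classes of $a_j$ and $a'_j$ vertices, and its edges by complete bipartite graphs. Let $H_j$ be the blow-up of two disjoint $4$-cycles, and $H'_j$ the blow-up of an $8$-cycle. Both have $8\cdot4^mD^2$ edges, each joining degrees $2a_j$ and $2a'_j$. Let $G=\bigsqcup_jH_j$ and $G'=\bigsqcup_jH'_j$. They have $k=8m4^mD^2$ and $n\asymp4^mD$, so $\omega\asymp m$.

Let $Q_j$ and $Q'_j$ be the probabilities that no arc of $H_j$, respectively $H'_j$, is active. For $\sigma\subset\{\text{red},\text{blue}\}$, let $P(\sigma)$ and $P'(\sigma)$ be the probabilities that $\sigma$ is the set of colours present in a class of size $a_j$, respectively $a'_j$. Define a $4\times4$ matrix $B$ by $B_{\sigma\tau}=0$ if one of $\sigma,\tau$ contains red and the other contains blue, and $B_{\sigma\tau}=\sqrt{P(\sigma)P'(\tau)}$ otherwise. If $s_1\ge\dots\ge s_4$ are its singular values, then
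$$Q_j-Q'_j=\big(\operatorname{tr}[(BB^{\mathsf T})^2]\big)^2-\operatorname{tr}[(BB^{\mathsf T})^4]\ge2(s_1s_2)^4\ge0 .$$

Let $\epsilon=1/64$, and consider the $m$ disjoint boxes $\mathcal B_i=\{(x,y):a_ix\in[\epsilon,2\epsilon),\ a'_iy\in[\epsilon,2\epsilon)\}$. On $\mathcal B_i$ we also have $a_iy\le2\epsilon$ and $a'_ix\ge\epsilon$. So for $j=i$, the four probabilities
$$P(\emptyset),\quad P(\{\text{red}\}),\quad P'(\{\text{red}\}),\quad P'(\{\text{red},\text{blue}\})$$
are at least $c$. The corresponding $2\times2$ minor of $B$ is, up to sign, the square root of their product. Since $s_1s_2$ bounds every such minor, $Q_i-Q'_i\ge c$ on $\mathcal B_i$.

An active arc of $H_j$ requires either a blue vertex in a small class, or both a red vertex in a small class and a blue vertex in a large class. Hence, on $\mathcal B_i$,
$$\sum_j(1-Q_j)\le\sum_j\big(4a_jy+4\min(a_jx,a'_jy)\big)\le8\epsilon\sum_j\big(2^{-i-j}+2^{-|i-j|}\big)\le\tfrac12 .$$
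The difference $\Phi_{G'}-\Phi_G=\prod_jQ_j-\prod_jQ'_j$ is nonnegative everywhere. On $\mathcal B_i$ it is at least $(Q_i-Q'_i)\prod_{j\ne i}Q_j\ge c$. As $\iint_{\mathcal B_i}\rho\ge c\sqrt{a_ia'_i}=c2^mD$, formula~\eqref{eq:cond} gives $\E S(G')-\E S(G)\ge cm2^mD\ge c\sqrt{k\omega}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For a $d$-regular graph, $\omega=\log(4n/d)$, and $N(t)$ equals $nd$ on $[d,K/d]$ and $0$ elsewhere. Since $K/d^2=n/(2d\omega)$, Theorem~\ref{thm:degrees} gives (i).

For (ii), note that $N$ vanishes outside $[1,k]$, and substitute $t=k^\theta$ in $L(G)$. Since $K=k^{1-o(1)}$, the ratio $N(k^\theta)/2k$ tends to $\P(\alpha\le1-\theta,\alpha'\le\theta)$ for all but countably many $\theta$. We conclude by dominated convergence and Theorem~\ref{thm:degrees}.

The integral in (ii) equals $1$ if and only if $\alpha=\alpha'=0$ almost surely. Every sequence of graphs has a subsequence satisfying the assumption of (ii), by compactness of $[0,1]^2$. This gives (iii).
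\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
The first part of~\eqref{eq:moments} is Theorem~\ref{thm:sharp} for $G=mH$, and it extends to real $m$ by monotonicity. De Bruijn's Tauberian theorem~\cite[Theorem 4.12.9]{BGT} states that, for $Y\ge0$ and $A>0$, one has $\log\E e^{-mY}\sim-A\sqrt m$ if and only if $\log\P(Y\le\epsilon)\sim-A^2/(4\epsilon)$. We apply it to $Y=-\log t(H,\W^p)$ to get the second part.

For~\eqref{eq:dev}, take $p=1/e$ and let $c,C$ be the constants of Theorem~\ref{thm:order}. Markov's inequality gives $\P(S(G)\le c\Psi/2)\le e^{c\Psi/2}Z(G)\le e^{-c\Psi/2}$. Finally, since $\Psi\ge\log2$,
$$\P\big(S(G)\le(C+1)\Psi\big)\ge Z(G)-e^{-(C+1)\Psi}\ge e^{-(C+1)\Psi}.\qedhere$$
\end{proof}

\end{document}
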